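\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Sol}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathsf C}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\title{Positive solutions to the commutation relations\\ for multiple radial SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify all locally commuting $n$-radial $\SLE_\kappa$ for every $n$ and every $\kappa\in(0,8]$, with or without interchangeability. Each is a unique mixture of finitely many pure laws, indexed by link patterns in the punctured disc. This extends the classification of Krusell, Wang and Wu, who treated $n=2$ and $\kappa<8$, and it identifies the positive elements of the linear solution spaces found by Huang and Wu. For $\kappa>8$, we determine exactly the parameters for which a locally commuting system exists. We also show that the finite classification fails for every $\kappa>8$: with four curves, there are infinitely many extremal laws for a single value of the parameters.
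\end{abstract}

\section{Introduction}

\subsection{Background on radial SLE}
Schramm \cite{Sch} introduced SLE to describe conformally invariant random interfaces. A curve growing in the unit disc from $e^{i\theta}$ towards $0$ is encoded by its driving function $\xi$. If the maps $g_t$ removing the curve are normalized by $g_t(0)=0$ and $g_t'(0)=e^t$, then the tip is sent to $e^{i\xi_t}$, and the other boundary points $e^{iV_t}$ move according to $\dd V_t=\cot((V_t-\xi_t)/2)\,\dd t$. Conformal invariance and the domain Markov property force $\xi_t=\theta+\sqrt\kappa B_t+\mu t$, where $\mu$ is the spiraling rate.

With several curves, the joint law must not depend on the order of exploration. This is Dub\'edat's commutation relation \cite{Dub07}. Krusell, Wang and Wu \cite{KWW} solved it for two radial curves and $\kappa\in(0,8)$. The interchangeable solutions are two-sided radial SLE with spiral, and chordal SLE weighted by a power of the conformal radius. Here we treat any number of curves.

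\subsection{Locally commuting $n$-radial SLE curves}
The starting points are $e^{i\theta_1},\dots,e^{i\theta_n}$, with $\theta$ in
\[\X_n=\{\theta\in\R^n:\theta_1<\dots<\theta_n<\theta_{n+1}:=\theta_1+2\pi\}.\]
We write $\theta_{jl}=\theta_j-\theta_l$. A \emph{locally commuting $n$-radial $\SLE_\kappa$} is a family of local laws of $n$ curves satisfying the axioms of \cite[Sec.~2.1]{KWW}: conformal invariance, the domain Markov property in each curve, and the requirement that the $j$-th driving function is $\sqrt\kappa B$ plus a drift $b_j$ depending smoothly on the marked points. It is \emph{interchangeable} if it is also invariant under the relabeling $\tau\theta=(\theta_2,\dots,\theta_n,\theta_1+2\pi)$.

Such families correspond to \emph{partition functions}, up to multiplicative constants, through $b_j=\kappa\partial_j\log\Z$; see \cite{Dub07,KWW,Zha1,HPW} and \cite[App.~A]{HW}. A partition function is a \emph{positive} smooth function on $\X_n$ that satisfies, for some $\lambda,\nu\in\R$ and all $j$, the radial BPZ equations and the Ward identity
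\begin{equation}\label{BPZ}
\frac\kappa2\partial_j^2\Z+\sum_{l\ne j}\Big(\cot(\theta_{lj}/2)\,\partial_l\Z-\frac{h\,\Z}{2\sin^2(\theta_{lj}/2)}\Big)=\aleph\Z,\qquad \sum_l\partial_l\Z=\frac\nu\kappa\Z,
\end{equation}
where $h=\frac{6-\kappa}{2\kappa}$ and $\aleph=\frac{\lambda+1}{2\kappa}$. Let $\Sol_n(\lambda,\nu)$ be the space of all real solutions. We set $\Sol_0(\lambda,0)=\R$, and $\Sol_0(\lambda,\nu)=\{0\}$ for $\nu\neq0$.

The basic example is the partition function of $p$-radial SLE with spiral \cite{HL,HPW}:
\[\G_{p,\mu}=\prod_{1\le j<l\le p}\sin(\theta_{lj}/2)^{2/\kappa}\,\exp\Big(\frac\mu\kappa\sum_{j=1}^p\theta_j\Big)\in\Sol_p(\mu^2-p^2,p\mu).\]
We put $\G_{0,\mu}=1$, $\mathsf P_n=\{0\le p\le n: p\equiv n \bmod 2\}$, and
\[\A_p=\{(\mu^2-p^2,\,p\mu):\mu\in\R\}\quad(p\ge1),\qquad \A_0=\{(\lambda,0):\lambda>-4\}.\]
For $p\ge1$ we have $\lambda+2i\nu=(\mu+ip)^2$ on $\A_p$. It follows that the sets $\A_p$, $p\in\mathsf P_n$, are pairwise disjoint.

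Huang and Wu determined the linear spaces. We use their result, stated here in our normalization (their spectral parameter is $\kappa\aleph$).

\begin{thm}[{\cite[Thm.~1.2]{HW}}]\label{thm:HW}
Let $\kappa>0$ and $n\ge2$. If $n$ is even and $\nu=0$, then $\dim\Sol_n(\lambda,\nu)=\binom n{n/2}$. In all other cases, the dimension is $\binom n{(n-p)/2}$ if $(\lambda,\nu)\in\A_p$ with $p\in\mathsf P_n$, and is zero if there is no such $p$.
\end{thm}

Only positive solutions define random curves, and Theorem~\ref{thm:HW} does not say which solutions are positive. This is the question we address.

\subsection{Main result: A classification}
A \emph{link} $(i,i')$ is a chord from $e^{i\theta_i}$ to $e^{i\theta_{i'}}$ that separates the counterclockwise arc from $i$ to $i'$ from the origin. For $p\in\mathsf P_n$, a \emph{link pattern} $\alpha\in\LP(n,p)$ consists of $m=(n-p)/2$ disjoint links, up to isotopy, which separate none of the other $p$ points from the origin. A pattern is determined by the first indices of its links, and every $m$-subset occurs. Thus $\#\LP(n,p)=\binom nm$. We write $j\in\alpha$ if $(j,j+1)$ is a link of $\alpha$, with indices taken modulo $n$. Removing this link gives $\alpha/j\in\LP(n-2,p)$.

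For $\kappa\le8$, the \emph{fusion} of $\Z$ at the wall $\{\theta_j=\theta_{j+1}\}$ is
\begin{equation}\label{fusion}
\C_j\Z=\lim_{r=\theta_{j+1}-\theta_j\to0}\frac{\Z}{\Xi(r)},\qquad \Xi(r)=\sin(r/2)^{2/\kappa}\int_r^\pi\frac{\dd u}{\sin(u/2)^{8/\kappa}}.
\end{equation}
Here $\Xi(r)\asymp r^{-2h}$ for $\kappa<8$, and $\Xi(r)\asymp r^{1/4}\log(1/r)$ for $\kappa=8$. We will see that the limit exists and is a function of the other $n-2$ variables.

\begin{thm}\label{thm:main}
Fix $\kappa\in(0,8]$.
\begin{enumerate}
\item Let $p\ge0$ and $(\lambda,\nu)\in\A_p$, with $\nu=p\mu$. There is a unique family $\Z_\alpha\in\Sol_n(\lambda,\nu)$, indexed by $n\in\{p,p+2,\dots\}$ and $\alpha\in\LP(n,p)$, that equals $\G_{p,\mu}$ for $n=p$ and satisfies, for $n>p$,
\begin{equation}\label{rec}
\C_j\Z_\alpha=\Z_{\alpha/j}\ \text{ if } j\in\alpha,\qquad \C_j\Z_\alpha=0\ \text{ if }j\notin\alpha.
\end{equation}
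These functions are positive, and for each $n$ they are linearly independent.
\item A function $\Z$ is the partition function of a locally commuting $n$-radial $\SLE_\kappa$ if and only if
\begin{equation}\label{mix}
\Z=\sum_{\alpha\in\LP(n,p)}t_\alpha\Z_\alpha
\end{equation}
for some $p\in\mathsf P_n$, some $(\lambda,\nu)\in\A_p$, and constants $t_\alpha\ge0$ that are not all zero.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:int}
Fix $\kappa\in(0,8]$, $p\in\mathsf P_n$ and $(\lambda,\nu)\in\A_p$. The interchangeable partition functions with these parameters form, up to scaling, a simplex. Its vertices are indexed by the elements of $\LP(n,p)$ modulo rotation.
\end{cor}

For $n=2$, the cases $p=2$ and $p=0$ are the two families of \cite[Thm.~1.1]{KWW}.

\subsection{Connection probabilities}
The label $\alpha$ records how the curves pair up. When all curves grow simultaneously, each adding capacity at unit rate, their driving functions satisfy
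\begin{equation}\label{SDE}
\dd\theta_j=\sqrt\kappa\,\dd B_j+\Big(\kappa\,\partial_j\log\Z+\sum_{l\ne j}\cot(\theta_{jl}/2)\Big)\dd t,\qquad 1\le j\le n.
\end{equation}

\begin{thm}\label{thm:prob}
Fix $\kappa\in(0,8]$, and let $\Z$ be as in \eqref{mix} with $n>p$. Almost surely, the solution to \eqref{SDE} converges in finite time to a point on exactly one wall $j$, and $\C_j\Z>0$. Delete the colliding pair, continue with the partition function $\C_j\Z$, and repeat until $p$ points remain. These evolve with partition function $\G_{p,\mu}$, and the deleted pairs form a random pattern $\mathfrak a$.
\begin{enumerate}
\item Starting from $\theta\in\X_n$, we have $\mathbb P[\mathfrak a=\alpha]=t_\alpha\Z_\alpha(\theta)/\Z(\theta)$.
\item If $p=0$, the law for $\Z_\alpha$ with parameter $\aleph$ is the law for $\Z_\alpha$ with parameter $\aleph'$ weighted by $\mathrm{CR}^{\aleph-\aleph'}$. Here $\mathrm{CR}=e^{-\text{\rm total capacity}}$ is the final conformal radius.
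\end{enumerate}
\end{thm}

\subsection{The case $\kappa>8$}
\begin{thm}\label{thm:large}
Fix $\kappa>8$ and $n\ge2$.
\begin{enumerate}
\item The space $\Sol_n(\lambda,\nu)$ contains a positive function if and only if either $(\lambda,\nu)\in\A_p$ for some $p\in\mathsf P_n$, or $n$ is even, $\nu=0$ and $\lambda\ge-(\kappa/2-2)^2$.
\item The cone of nonnegative functions in $\Sol_4(0,0)$ has infinitely many extremal rays.
\end{enumerate}
\end{thm}

Thus the range $\kappa\le 8$ in Theorem~\ref{thm:main} is sharp. The theorem also settles the interchangeable two-curve problem for $\kappa>8$. If $\nu\ne0$, the only solution is $\G_{2,\mu}$. If $\nu=0$, an interchangeable solution is the solution of a second-order ODE in $\theta_{21}$ that is symmetric about $\pi$. By symmetrization, it is positive exactly when $\lambda\ge-(\kappa/2-2)^2$, that is, when $\aleph\ge\frac{(6-\kappa)(\kappa-2)}{8\kappa}$.

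\subsection{Comments and related work}
The closest work is \cite{HW}. Besides Theorem~\ref{thm:HW}, it constructs a basis of positive solutions from multiple SLEs when $\kappa\le4$, with $\lambda>-1$ for odd $n$ and $\lambda>-4$ for even $n$. Feng and Wu \cite{FW} constructed positive solutions with $\nu=0$ for $\kappa\le6$ by weighting multichordal SLE. Zhang \cite{Zha1,Zha2} studied Coulomb gas solutions indexed by radial link patterns, and obtained pure functions for irrational $\kappa$ by inverting a meander matrix. To our knowledge, positivity throughout the range of Theorem~\ref{thm:main}, the completeness of the list \eqref{mix} for $n\ge3$, and Theorem~\ref{thm:large} are new.

Pure partition functions and their recursion come from the chordal theory \cite{BBK,KP,PW,FLPW}. The use of iterated fusions as coordinates is due to Flores and Kleban \cite{FK}. The link between radial SLE and the Calogero--Sutherland operator is due to Cardy \cite{Car}. First-order systems of Knizhnik--Zamolodchikov type for that operator go back to \cite{Mat}, and Chen, Huang and Wu \cite{CHW} use one to classify the chordal linear spaces. Our main observation is that such a system bounds the flux of every solution, even where many points collide. This makes a maximum principle available.

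We leave two matters open. For $\kappa>8$ we do not list the extremal rays for general $n$. Also, Theorem~\ref{thm:prob} concerns driving functions, and we do not study the traces at the collision times.

\section{Partition functions of locally commuting $n$-radial SLEs}
In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:int}. Unless stated otherwise, $\kappa>0$ is arbitrary. We set
\[a=\frac2\kappa,\qquad k=\frac4\kappa,\qquad c_{jl}=\cot(\theta_{jl}/2),\qquad w=\prod_{j<l}\sin(\theta_{lj}/2)^{2k}.\]
Write $\Z=\G_{n,0}F$. The Ward identity is unchanged, and the BPZ equations become
\begin{equation}\label{red}
P_jF:=\partial_j^2F+a\sum_{l\ne j}c_{jl}(\partial_j-\partial_l)F=E_nF,\qquad E_n=\frac{\lambda+n^2}{\kappa^2}.
\end{equation}
We identify $\Z$ with $F$ and write $F\in\Sol_n(\lambda,\nu)$. The system is invariant under $\tau$, so all walls play the same role. In Lemmas~\ref{lem:KZ} and~\ref{lem:fusion}, $\lambda$ and $F$ may be complex. We will use the identity
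\begin{equation}\label{cot}
\cot(x-x')(\cot x-\cot x')=-1-\cot x\cot x'.
\end{equation}

\subsection{A first-order system}
Extend $F$ to a symmetric function on the union of the permuted copies of $\X_n$. Let $s_{jl}$ exchange $\theta_j$ and $\theta_l$, and consider Heckman's operators
\[T_j=\partial_j+a\sum_{l\ne j}c_{jl}(1-s_{jl}).\]
They satisfy $sT_js^{-1}=T_{s(j)}$ for every permutation $s$, and each commutator $[T_j,T_l]$ is a linear combination of permutations with constant coefficients \cite{Hec}. Since $F$ is symmetric, $T_jF=\partial_jF$, and \eqref{red} reads $T_j^2F=E_nF$.

Let $\Psi$ be the vector with components $T_{i_1}\cdots T_{i_q}F$, indexed by all words $i_1\dots i_q$ of length $0\le q\le n$. The transposition $s_{jl}$ acts on $\Psi$ by relabeling words. It therefore acts by a symmetric permutation matrix $\Pi_{jl}$.

\begin{lem}\label{lem:KZ}
There are constant matrices $A_j$, polynomial in $\lambda$, such that
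\begin{equation}\label{KZ}
\partial_j\Psi=\Big(A_j+a\sum_{l\ne j}c_{jl}(\Pi_{jl}-1)\Big)\Psi.
\end{equation}
The row of $A_j$ indexed by a word of length $q$ involves only words of length at most $q+1$. Fix $\theta^o\in\X_n$. On every bounded subset of $\X_n$ we have $w|\Psi|\le C|\Psi(\theta^o)|$, with $C$ locally uniform in $\lambda$. In particular, $w\nabla F$ is bounded there.
\end{lem}
\begin{proof}
A word of length $n+1$ has a repeated letter. Exchanging two adjacent letters changes $T_{i_1}\cdots T_{i_{n+1}}F$ by a combination of shorter words, because the permutations in the commutator can be moved to the right, where they fix $F$. So we can bring the repeated letters to the right end and use $T_j^2F=E_nF$. This gives $T_j\Psi=A_j\Psi$ with $A_j$ as stated, which is \eqref{KZ}.

The vector $Y=w\Psi$ satisfies
\begin{equation}\label{Y}
\dd Y=\Big(\sum_jA_j\,\dd\theta_j+k\sum_{j<l}(1+\Pi_{jl})\,\dd\log\sin(\theta_{lj}/2)\Big)Y.
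\end{equation}
Follow the segment from $\theta^o$ to $\theta$, parametrized by $t\in[0,1]$. Each $\log\sin(\theta_{lj}/2)$ is concave in $t$, so its derivative is at most its value at $t=0$, which is bounded. Each $1+\Pi_{jl}$ is positive semidefinite. Hence $\frac{\dd}{\dd t}|Y|^2\le C|Y|^2$, and the bound follows.
\end{proof}

\subsection{Fusion}
Near the wall $j$ we use the coordinates $r=\theta_{j+1}-\theta_j$, $y=(\theta_j+\theta_{j+1})/2$, and the remaining $\theta_l$. Derivatives in $y$ and in these $\theta_l$ are called tangential. Let $U=\prod_l|\sin((\theta_l-y)/2)|^{-k}$, where the product is over the remaining variables.

\begin{lem}\label{lem:fusion}
Let $n\ge2$ and $F\in\Sol_n(\lambda,\nu)$.
\begin{enumerate}
\item There is $\C_jF\in\Sol_{n-2}(\lambda,\nu)$ such that, locally uniformly,
\[-\sin(r/2)^{2k}\,\partial_rF\longrightarrow U\,\C_jF\qquad\text{as }r\to0.\]
The convergence is also locally uniform in $(\lambda,\Psi(\theta^o))$, and $\C_jF$ and its derivatives depend continuously on these data.
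\item Fusions of two disjoint pairs of neighbors commute.
\item If $\kappa\le8$, then $\C_j$ agrees with \eqref{fusion}, and that limit is locally uniform. In particular, $F\ge0$ implies $\C_jF\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Take $j=1$, so that $\partial_1=\frac12\partial_y-\partial_r$ and $\partial_2=\frac12\partial_y+\partial_r$. Near a point of the open wall, \eqref{Y} gives
\[\partial_rY=\big(k(1+\Pi_{12})/r+O(1)\big)Y.\]
Every tangential derivative of $Y$ is $Y$ multiplied by a matrix that is smooth up to $r=0$. Put $Y^\pm=\frac12(1\pm\Pi_{12})Y$. Since $Y$ is bounded,
\[\partial_rY^-=O(1),\qquad \partial_r(r^{-2k}Y^+)=O(r^{-2k}).\]
Hence $Y^-$ converges uniformly and $Y^+\to0$ uniformly as $r\to0$. The tangential derivatives of $Y$ therefore converge too. These estimates are locally uniform in $(\lambda,\Psi(\theta^o))$, which gives the continuity statement.

The function $\partial_rF=\frac12(T_2-T_1)F$ is odd under $s_{12}$. So $\phi=-\sin(r/2)^{2k}\partial_rF$ is linear in $Y^-$, with smooth coefficients. Thus $\phi$ converges, with its tangential derivatives, to a smooth function $\phi_0$, and $r\partial_r\phi\to0$.

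Write $c_l=\cot((\theta_l-y)/2)$ for $l\ge3$. The equation $(P_2-P_1)F=0$ reads
\[2\partial_y\partial_rF-2a\sum_{l\ge3}c_l\,\partial_rF=O(r)|\nabla F|.\]
Hence $\partial_y\phi_0=a\sum_lc_l\phi_0$. This says that $\phi_0=UF'$ with $F'$ independent of $y$.

Let $P_l'$ be the operator \eqref{red} in the variables $\theta_3,\dots,\theta_n$. For $l\ge3$,
\[P_l=P_l'+a(c_{l1}+c_{l2})(\partial_l-\tfrac12\partial_y)+a(c_{l1}-c_{l2})\partial_r.\]
Here $c_{l1}+c_{l2}=2c_l+O(r^2)$ and $c_{l1}-c_{l2}=-\frac r2(1+c_l^2)+O(r^3)$. Apply $-\sin(r/2)^{2k}\partial_r$ to $P_lF=E_nF$ and let $r\to0$. We obtain
\[P_l'\phi_0+ac_l(2\partial_l-\partial_y)\phi_0-\frac a2(1-2k)(1+c_l^2)\phi_0=E_n\phi_0.\]
Substitute $\phi_0=UF'$ and use $\partial_l\log U=-ac_l$ together with \eqref{cot}. All terms involving cotangents of $(\theta_l-y)/2$ cancel, leaving
\[P_l'F'=\big(E_n-a^2(n-1)\big)F'=E_{n-2}F'.\]
The Ward identity passes to $F'$ because $U$ is rotation invariant. For $n=2$ it shows that the constant $F'$ vanishes unless $\nu=0$. We set $\C_1F=F'$.

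2. Let $(r,y)$ and $(r',y')$ be the coordinates of the two pairs. The estimates for $r\to0$ are uniform in small $r'$, and conversely. So $Y$ extends continuously to $r=r'=0$. Consider
\[V=\sin(r/2)^{2k}\sin(r'/2)^{2k}\,\partial_r\partial_{r'}F.\]
By \eqref{KZ}, $V$ is linear in $Y$ with continuous coefficients: the singular coefficient drops out, since $\partial_{r'}F$ is symmetric in the first pair. Hence the two iterated limits of $V$ agree. By Part~1, each is the corresponding iterated fusion multiplied by
\[|\sin((y-y')/2)|^{-2k}\prod_l|\sin((\theta_l-y)/2)\sin((\theta_l-y')/2)|^{-k},\]
where $l$ runs over the other $n-4$ variables. This factor is the same in both orders.

3. For $2k\ge1$, the integral in \eqref{fusion} diverges as $r\to0$. By Part~1, $F$ divided by this integral tends to $U\C_jF$. Finally, $\G_{n,0}\sim\sin(r/2)^aU^{-1}\G_{n-2,0}$.
\end{proof}

From now on, $\C_j$ is defined by Part~1 for every $\kappa>0$. For $\alpha\in\LP(n,p)$, define $\C_\alpha:\Sol_n(\lambda,\nu)\to\Sol_p(\lambda,\nu)$ as the identity if $n=p$, and otherwise by $\C_\alpha=\C_{\alpha/j}\C_j$ for any $j\in\alpha$. By Part~2 and induction, the choice of $j$ does not matter.

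\subsection{A maximum principle}
Let $n\ge2$, let $\Omega$ be the simplex $\{\theta\in\X_n:\sum_j\theta_j=0\}$, and let $f=F|_\Omega$. By the Ward identity, $f$ determines $F$. Summing \eqref{red} over $j$ gives
\begin{equation}\label{ell}
\dv(w\nabla f)=\Lambda_nwf\ \text{ in }\Omega,\qquad \Lambda_n=\frac n{\kappa^2}\Big(\lambda+n^2-\frac{\nu^2}{n^2}\Big).
\end{equation}
By the strong maximum principle, a nonnegative solution is either positive or zero. Note also that
\begin{equation}\label{Lpos}
\Lambda_n>0\quad\text{if }(\lambda,\nu)\in\A_p,\ p\in\mathsf P_n\text{ and }p<n.
\end{equation}
Indeed, the bracket in \eqref{ell} equals $(n^2-p^2)(1+\mu^2/n^2)$ for $p\ge1$, and $\lambda+n^2$ for $p=0$.

Call $u\in C^\infty(\Omega)$ \emph{tame} if $w\nabla u$ is bounded and its outward normal component converges, locally uniformly on each open face $j$, to a function $\varphi_j$. We call $\varphi_j$ the \emph{flux}. By Lemmas~\ref{lem:KZ} and~\ref{lem:fusion}, $f$ is tame, and its flux $\varphi_j$ is $\C_jF$ times a positive function.

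\begin{lem}\label{lem:max}
\begin{enumerate}
\item Let $u$ be tame, with $\dv(w\nabla u)\le\Lambda wu$ for some $\Lambda>0$. Suppose that on each open face, either $\varphi_j\ge0$ or $u$ has a nonnegative limit. Then $u\ge0$.
\item If all $\C_jF$ vanish and $\Lambda_n\ge0$, then $f$ is constant, and $f=0$ unless $\Lambda_n=0$.
\item If $F>0$ and all $\C_jF\ge0$, then $\Lambda_n\ge0$, with equality if and only if all $\C_jF$ vanish.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega_\eps$ be $\Omega$ shrunk about its center by the factor $1-\eps$. For smooth bounded $\chi$,
\[\int_{\partial\Omega_\eps}\chi(u)\,w\,\partial_{\mathbf n}u=\int_{\Omega_\eps}\Big(\chi'(u)\,w|\nabla u|^2+\chi(u)\dv(w\nabla u)\Big).\]
The boundary integrand is bounded, so faces of higher codimension contribute nothing as $\eps\to0$.

For Part~1, take $\chi$ nonincreasing, zero on $[0,\infty)$ and positive on $(-\infty,0)$. The left side has nonnegative lower limit. The right side is at most $\Lambda\int_{\Omega_\eps}wu\chi(u)$, which is nonpositive and decreases as $\eps\downarrow0$. Hence $u\chi(u)=0$, that is, $u\ge0$.

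For Part~2, take $\chi=\arctan$. The left side tends to zero, and both terms on the right are nonnegative. For Part~3, take $\chi=1$, which gives $\Lambda_n\int_{\Omega_\eps}wf\to\sum_j\int\varphi_j$.
\end{proof}

\subsection{Solutions to the commutation relations}
\begin{prop}\label{prop:pure}
Part~1 of Theorem~\ref{thm:main} holds for every $\kappa>0$. Moreover, for $(\lambda,\nu)\in\A_p$ and $p\in\mathsf P_n$, the map $\Z\mapsto(\C_\alpha\Z)_{\alpha\in\LP(n,p)}$ is injective on $\Sol_n(\lambda,\nu)$.
\end{prop}
\begin{proof}
We prove injectivity by induction on $n$, the case $n=p$ being trivial. Every $\beta\in\LP(n-2,p)$ is of the form $\alpha/j$, for each $j$. So if all $\C_\alpha\Z$ vanish, the induction hypothesis gives $\C_j\Z=0$ for all $j$. Then $\Z=0$ by \eqref{Lpos} and Lemma~\ref{lem:max}(2).

Next we find $\Z_\alpha\in\Sol_n(\lambda,\nu)$ with
\begin{equation}\label{dual}
\C_\beta\Z_\alpha=\delta_{\alpha\beta}\,\G_{p,\mu}\qquad\text{for all }\beta\in\LP(n,p).
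\end{equation}
Suppose first that $p=0$, or $p$ is odd, or $\mu\ne0$. By Theorem~\ref{thm:HW}, and by inspection for $p\le1$, we have $\Sol_p(\lambda,\nu)=\R\G_{p,\mu}$ and $\dim\Sol_n(\lambda,\nu)=\#\LP(n,p)$. The injective map is then bijective, which gives \eqref{dual}.

Suppose now that $p\ge2$ is even and $\mu=0$. Take nonzero $\mu_i\to0$. Let $F_i$ be the corresponding solutions to \eqref{dual}, with vectors $\Psi_i$, and put $N_i=\max(1,|\Psi_i(\theta^o)|)$. By \eqref{KZ}, a subsequence of $F_i/N_i$ converges locally smoothly to some $F\in\Sol_n(-p^2,0)$. We may assume that $1/N_i\to\sigma$. By Lemma~\ref{lem:fusion}(1), the limit satisfies \eqref{dual} with the right side multiplied by $\sigma$. If $\sigma=0$, then $|\Psi(\theta^o)|=1$ while all $\C_\beta F$ vanish, contradicting injectivity. So $F/\sigma$ solves \eqref{dual}.

By injectivity, \eqref{dual} for all $n$ is equivalent to \eqref{rec}, and the family is unique. Linear independence is clear from \eqref{dual}. By induction on $n$, \eqref{rec}, \eqref{Lpos} and Lemma~\ref{lem:max}(1) give $\Z_\alpha\ge0$. Since $\Z_\alpha\neq0$, it is positive.
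\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that a positive $\Z\in\Sol_n(\lambda,\nu)$ has the form \eqref{mix}. Apply fusions in any order, for as long as a nonzero result can be obtained. By Lemma~\ref{lem:fusion}(3), every function along the way is positive. Suppose that we stop at $\Z'\in\Sol_p(\lambda,\nu)$. There are three cases.
\begin{itemize}
\item If $p\ge2$, all fusions of $\Z'$ vanish. Parts~3 and~2 of Lemma~\ref{lem:max} show that $\Lambda_p=0$ and that $\Z'$ is a multiple of $\G_{p,\nu/p}$.
\item If $p=1$, then $\Z'$ is a multiple of $\G_{1,\nu}$ by the Ward identity.
\item If $p=0$, then $\nu=0$. Lemma~\ref{lem:max}(3), applied to the preceding function of two variables, gives $\Lambda_2>0$, that is, $\lambda>-4$.
\end{itemize}
In each case $(\lambda,\nu)\in\A_p$. These sets are disjoint, so $p$ does not depend on the chosen fusions. Consequently, for every $\alpha\in\LP(n,p)$, a nonzero $\C_\alpha\Z$ admits no further nonzero fusion. Thus $\C_\alpha\Z=t_\alpha\G_{p,\mu}$ with $t_\alpha\ge0$ for all $\alpha$. Now \eqref{dual} and injectivity give \eqref{mix}.
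\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
Interchangeability means that $\Z\circ\tau=b\Z$ for a constant $b>0$. Since $\tau^n$ is translation by $2\pi$, necessarily $b=e^{2\pi\nu/(\kappa n)}$. The map $R\Z=b^{-1}\Z\circ\tau$ satisfies $R^n=\mathrm{id}$. By \eqref{dual}, it sends each $\Z_\alpha$ to a positive multiple of the function indexed by the rotated pattern. Its fixed points in the cone \eqref{mix} are therefore the nonnegative combinations of the orbit sums $\sum_{i=1}^nR^i\Z_\alpha$. Different orbits involve disjoint sets of basis functions.
\end{proof}

\section{Identification of locally commuting $n$-radial SLEs}
In this section $\kappa\le8$, so that $2k\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Under \eqref{SDE}, the sum $\sum_j\theta_j$ is a Brownian motion with constant drift. After a linear time change, the projection $X$ of $\theta$ onto $\Omega$ has generator
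\[\mathcal Lu=\Delta u+\nabla\log(wf^2)\cdot\nabla u.\]
Let $\zeta$ be its exit time from $\Omega$, and write $\Lambda=\Lambda_n>0$.

\emph{Step 1: Integrability.} Let $\rho$ be the distance from $x\in\Omega$ to $\partial\Omega$, and let $x^t$, $t\in[0,1]$, run along the segment from $x$ to the center. By concavity, each factor $\sin(\theta_{lj}/2)$ at $x^t$ is at least a constant times the sum of $t$ and its value at $x$. Hence $w(x)/w(x^t)\le C\rho/(\rho+t)$. Integrating $|\nabla f|\le C/w$ along the segment gives
\[wf\le C\rho(1+|\log\rho|).\]
So $wf\to0$ at $\partial\Omega$. Since $|\nabla w|\le Cw/\rho$, the function $f|\nabla w|+w|\nabla f|$ is integrable.

\emph{Step 2: The exit law.} Let $Q_t$ be the semigroup with generator $w^{-1}\dv(w\nabla\,\cdot\,)$, killed at $\partial\Omega$. It describes Dyson Brownian motion on the circle with $\beta=2k$, modulo rotation. It is symmetric with respect to $w\,\dd x$, and $Q_t1=1$ because there are no collisions for $\beta\ge1$ \cite{CL}. By \eqref{ell}, the semigroup of $X$ is $u\mapsto e^{-\Lambda t}f^{-1}Q_t(fu)$.

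Normalize $f$ so that $m=wf\,\dd x$ is a probability measure, and start $X$ from $m$. Then
\[\mathbb E_m[u(X_t);\,t<\zeta]=e^{-\Lambda t}\int u\,\dd m.\]
In particular, $\zeta$ is exponentially distributed. For $u$ smooth on $\overline\Omega$, Step~1 gives $\mathbb E_m\int_0^\zeta|\mathcal Lu(X_t)|\,\dd t<\infty$. By It\^o's formula, $X_{\zeta-}$ exists and
\[\mathbb E_m[u(X_{\zeta-})]=\int u\,\dd m+\frac1\Lambda\int\mathcal Lu\,\dd m=\frac1\Lambda\sum_j\int_{\text{face }j}u\,\varphi_j.\]
The last equality follows from $wf\mathcal Lu=\dv(wf\nabla u+uw\nabla f)-\Lambda wfu$ and the divergence theorem on $\Omega_\eps$. So $X$ exits almost surely through an open face with $\C_j\Z>0$. This holds for almost every starting point. It then holds for all of them, by the Markov property at a small time and the existence of a transition density.

\emph{Step 3: The pattern.} The ratio $t_\alpha\Z_\alpha/\Z$, evaluated along the process, is a local martingale with values in $[0,1]$. By Lemma~\ref{lem:fusion}(3), it converges at time $\zeta$ to $t_\alpha\C_j\Z_\alpha/\C_j\Z$. Repeating the argument and using \eqref{dual}, we see that its final value is $1\{\mathfrak a=\alpha\}$. This proves Part~1.

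For Part~2, let $\Z_\alpha'$ have parameter $\aleph'$, and use the time of \eqref{SDE}. Up to the exit time from any compact set, Girsanov's theorem shows that the density between the two laws is a constant times $e^{-(\aleph-\aleph')nt}\Z_\alpha/\Z_\alpha'$. Under both laws this has a finite positive limit at the collision time. So the laws are equivalent up to that time, and the limit is their density. The capacity at time $t$ is $nt$. Iterating until $\Z_\alpha/\Z_\alpha'$ has been fused to $1$ proves the claim.
\end{proof}

\section{Commutation relations when $\kappa>8$}
In this section $k<1/2$, and we put $\lambda_0=-(\kappa/2-2)^2$. By Theorem~\ref{thm:HW} and Proposition~\ref{prop:pure}, Part~1 of Theorem~\ref{thm:large} reduces to the case where $n$ is even and $\nu=0$. We treat that case in the next two propositions.

\subsection{Existence of positive solutions}
For $n=2m$ and $s\in\mathbb C$, consider the Coulomb gas integrand (compare \cite{Dub06,Zha1})
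\[\Phi_s=e^{s(\sum_j\theta_j-2\sum_bu_b)}\prod_{b,j}|\sin((u_b-\theta_j)/2)|^{-k}\prod_{b<b'}|\sin((u_b-u_{b'})/2)|^{2k},\]
where $1\le b,b'\le m$. With $\lambda=\kappa^2s^2$, define
\[J_n^\lambda(\theta)=\int_{\theta_1}^{\theta_2}\dd u_1\cdots\int_{\theta_{n-1}}^{\theta_n}\dd u_m\ \frac{\Phi_s+\Phi_{-s}}2.\]
This is entire in $\lambda$ and real for real $\lambda$. In Appendix~\ref{app} we show that it solves \eqref{red} with $\nu=0$, and we find its boundary behavior.

\begin{prop}
If $n$ is even and $\lambda\ge\lambda_0$, then $J_n^\lambda>0$.
\end{prop}
\begin{proof}
Let $D$ be as in Lemma~\ref{lem:bdry}, and put $H_n^\lambda=J_n^\lambda/D(\lambda)$. Fix $\lambda_1>0$ and let $v_{n,i}=(-\partial_\lambda)^iH_n^\lambda|_{\lambda=\lambda_1}$. These functions are tame by Cauchy's formula, since our estimates are locally uniform in complex $\lambda$. By \eqref{ell},
\[\dv(w\nabla v_{n,i})=\Lambda_nw\,v_{n,i}-\frac{n\,i}{\kappa^2}\,w\,v_{n,i-1},\qquad\Lambda_n>0.\]
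Lemma~\ref{lem:bdry} gives the boundary conditions. On the odd walls, $v_{n,i}$ tends to $0$. On the even walls, it tends to $1\{i=0\}$ if $n=2$, and its flux is a positive function times $v_{n-2,i}$ if $n\ge4$. Induction on $n$ and $i$, using Lemma~\ref{lem:max}(1), gives $v_{n,i}\ge0$.

The function $H_n^\lambda$ is holomorphic in the disc $|\lambda-\lambda_1|<\lambda_1-\lambda_0$. Hence
\[H_n^\lambda=\sum_{i\ge0}v_{n,i}\frac{(\lambda_1-\lambda)^i}{i!}\ge0\qquad\text{for }\lambda_0<\lambda\le\lambda_1.\]
Since $\lambda_1$ is arbitrary and $J_n^\lambda$ is continuous in $\lambda$, we get $J_n^\lambda\ge0$ for all $\lambda\ge\lambda_0$. The integrand is positive when all the intervals of integration are short. So $J_n^\lambda\ne0$, and it is positive.
\end{proof}

\subsection{Non-existence of positive solutions}
\begin{prop}
Let $n$ be even and $q>\kappa/2-2$. If $\Sol_n(-q^2,0)$ contains a positive function, then $q\in\mathsf P_n$.
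\end{prop}
\begin{proof}
Let $F\in\Sol_n(-q^2,0)$ be nonzero. We let $n-1$ points collapse, by considering $F(\eps x_1,\dots,\eps x_{n-1},\theta)$ with $\theta\in(0,2\pi)$. By \eqref{KZ}, $\Psi$ satisfies an ODE in $\eps$ with a regular singularity at $0$. Its residue is the real symmetric matrix $k\sum_{j<l<n}(\Pi_{jl}-1)$, and its coefficients are analytic in $(x,\theta)$. Thus $F$ has a Frobenius expansion, which can be differentiated termwise. Its leading term is
\[\eps^{e}\,(\log(1/\eps))^i\,g(x,\theta),\qquad e\in\R,\quad g\not\equiv0,\]
and $g$ is homogeneous of degree $e$ in $x$. The Ward identity reads $\sum_j\partial_{x_j}F=-\eps\partial_\theta F$, so $\sum_j\partial_{x_j}g=0$. Define
\[\mathcal O(F)=an(an-1)+2ae.\]

\emph{Step 1: If $F>0$, then $\mathcal O(F)\ge aq(aq-1)$.} Put $c=\cot(\theta/2)$. To leading order, $P_nF=E_nF$ gives
\[\partial_\theta^2g+anc\,\partial_\theta g-\frac{ae}2(1+c^2)g=E_ng.\]
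Fix $x$ with $g(x,\cdot)\not\equiv0$. Then $v=\sin(\theta/2)^{an}g(x,\theta)$ is nonnegative, hence positive, and
\[v''+\frac{a^2q^2}4v=\frac{\mathcal O(F)}{4\sin^2(\theta/2)}v.\]
The function $v_0=\sin(\theta/2)^{aq}$ solves the same equation with $aq(aq-1)$ in place of $\mathcal O(F)$. Suppose $\mathcal O(F)<aq(aq-1)$. Then $W=v_0v'-v_0'v$ is strictly decreasing. So $W$ is bounded below by a positive constant near $0$, or bounded above by a negative constant near $2\pi$. Since $aq>1/2$, the integral of $v_0^{-2}$ diverges at both ends. Now $(v/v_0)'=W/v_0^2$ forces $v$ to change sign, a contradiction.

\emph{Step 2: For every nonzero $F$, $\mathcal O(F)=ap'(ap'-1)$ for some even $p'\in[2,n]$.} These are the scaling exponents of \cite{CHW}; we give a proof valid for all $\kappa$. Fix $\theta$ with $g(\cdot,\theta)\not\equiv0$, and extend $g$ symmetrically in $x$. The operators
\[D_j=\partial_{x_j}+k\sum_{l\ne j}\frac{1-s_{jl}}{x_j-x_l},\qquad j,l\le n-1,\]
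commute \cite{Dun}. The equations $P_jF=E_nF$, $j<n$, give $D_j^2g=0$, and we have $\sum_jD_jg=0$. Write $g_I=\prod_{j\in I}D_j\,g$, and let $d$ be the largest size of a set $I$ with $g_I\not\equiv0$. For $|I|=d$ and $|K|=d-1$,
\[D_jg_I=0\ \text{ for all }j,\qquad\sum_{l\notin K}g_{K\cup\{l\}}=0.\]
The second relation says that $(g_I(x))_{|I|=d}$ is a lowest weight vector for $\mathfrak{sl}_2$ in $(\mathbb C^2)^{\otimes(n-1)}$. Hence $2d\le n-1$. It also gives
\[\sum_{j<l}(1-s_{jl})g_I=d(n-1-d)g_I+d\,g_I=d(n-d)g_I.\]
Apply $\sum_jx_jD_j=\sum_jx_j\partial_{x_j}+k\sum_{j<l}(1-s_{jl})$ to $g_I$, which has degree $e-d$. We get $e=d-kd(n-d)$. This is the claim, with $p'=n-2d$.

\emph{Step 3: If $j\le n-2$ and $\C_jF\ne0$, then $\mathcal O(\C_jF)\ge\mathcal O(F)$.} Multiply each component of $\Psi(\eps x,\theta)$ by $\eps$ to the power of the length of its word, and call the result $\Psi^\eps$. By the expansion, $\Psi^\eps=O(\eps^{e-\delta})$ locally uniformly, for every $\delta>0$. Put $\tilde r=x_{j+1}-x_j$. By Lemma~\ref{lem:KZ},
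\[\partial_{\tilde r}\Psi^\eps=\big(k(\Pi_{j,j+1}-1)/\tilde r+O(1)\big)\Psi^\eps,\]
uniformly in $\eps$. As in the proof of that lemma, $\tilde r^{2k}\Psi^\eps=O(\eps^{e-\delta})$ up to $\tilde r=0$. Thus $U\C_jF=O(\eps^{e-\delta+2k-1})$. Since $U\asymp\eps^{-k(n-3)}$, the exponent of $\C_jF$ is at least $e-1+k(n-1)$. This is equivalent to the claim.

\emph{Step 4: Conclusion.} Let $F>0$. Apply fusions for as long as the result is nonzero and has at least two variables. We reach a nonzero $F'\in\Sol_p(-q^2,0)$, where either $p=2$ or all fusions of $F'$ vanish. After a cyclic relabeling, $\theta_n$ is one of the surviving variables, so Step~3 applies to each fusion. By Steps 1--3,
\[aq(aq-1)\le ap'(ap'-1)\qquad\text{for some }2\le p'\le p.\]
Thus $q\le p'$ or $q\le\kappa/2-p'$. The second case is excluded by hypothesis, so $2<q\le p$. Therefore all fusions of $F'$ vanish and $\Lambda_p\ge0$. Lemma~\ref{lem:max}(2) gives $\Lambda_p=0$, that is, $q=p$.
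\end{proof}

\subsection{Infinitely many extremal laws}
\begin{proof}[Proof of Theorem~\ref{thm:large}(2)]
Let $n=4$ and $s=0$, so that $\Phi_0$ is a symmetric function of two points $u,u'$ on the circle. Let $I_i$ be the arc $(\theta_i,\theta_{i+1})$, let $L_i$ be its length, and put $J_{il}=\int_{I_i}\int_{I_l}\Phi_0$, with indices modulo $4$. By Lemma~\ref{lem:CG}, the positive functions
\[J_{13},\qquad J_{24},\qquad N_i=J_{i-1,i}+J_{i,i+1}+\cos(\pi k)J_{ii}\]
belong to $\Sol_4(0,0)$. Let $Q$ be the set of $z\in[0,\infty)^2$ such that, for some $K\in\R$,
\begin{equation}\label{zK}
z_1N_2+z_2N_4-J_{24}+K(J_{13}+N_1+N_3)\ge0\quad\text{on }\X_4.
\end{equation}
The nonnegative solutions form a closed pointed cone. If it had finitely many extremal rays, it would be polyhedral, and $Q$ would be a polyhedron. We show that $Q$ is not one.

As $L_1,L_3\to0$ with $L_2\to\theta\in(0,2\pi)$, the $J_{il}$ with an odd index tend to zero, because $2k<1$. The others tend to the integrals $M_{il}(\theta)$ of the degenerate configuration $L_1=L_3=0$. Put
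\[\gamma(\theta)=\cos(\pi k)\,\frac{(M_{22},M_{44})}{M_{24}},\qquad \ell(z)=\inf_\theta z\cdot\gamma(\theta).\]
Taking this limit in \eqref{zK} shows that $Q\subset\{\ell\ge1\}$.

\emph{Step 1: $\{\ell>1\}\subset Q$.} Let $L=\min(L_2,L_4)$, and let $d$ denote distance on the circle. Fix $u'$ and one of the marked points $\vartheta$. We measure sets of points $u$ by $\Phi_0\,\dd u$, in units of
\[L\,(L+d(\vartheta,u'))^{2k}\prod_j(L+d(\vartheta,\theta_j))^{-k}\,d(u',\theta_j)^{-k}.\]
The following bounds hold with constants depending only on $k$, also when $L_1=L_3=0$.
\begin{itemize}
\item[(a)] For $t\le L/2$, the part of the even arc ending at $\vartheta$ that lies within distance $t$ of $\vartheta$ has mass $O((t/L)^{1-2k})$. Indeed, two of the four marked points are at distance at least $L$ from $\vartheta$, and the other two are at distance at least $d(u,\vartheta)$ from $u$.
\item[(b)] An interval of length $t\le L$ within distance $L$ of $\vartheta$ has mass at least a constant times $(t/L)^{1+2k}$. Indeed, $d(u,u')\ge t/4$ on at least half of it.
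\end{itemize}

Let $\ell(z)>1$ and let $\eta>0$ be small. Suppose first that $L_1,L_3\le\eta L$, and compare with the degenerate configuration at the midpoints of $I_1$ and $I_3$. Where both $u$ and $u'$ are at distance at least $\sqrt\eta L$ from the marked points, the ratio of the two integrands is $1+O(\sqrt\eta)$. By (a) and (b), the remaining region carries a fraction $O(\eta^{1/2-k})$ of each integral. So $J_{il}/M_{il}\to1$ uniformly as $\eta\to0$, for $i,l\in\{2,4\}$. We fix $\eta$ so small that $J_{24}\le\cos(\pi k)(z_1J_{22}+z_2J_{44})$ in this case.

Otherwise, by symmetry, we may assume $L=L_2$ and $L_1\ge\eta L$. For each $u'$, (a) and (b) bound the mass of $I_2$ by $C_\eta$ times the mass of $I_1$. So $J_{24}\le C_\eta J_{14}$. Therefore \eqref{zK} holds in both cases if $K$ is large.

\emph{Step 2: The curve $\gamma$.} In the degenerate configuration with marked points $0$ and $\theta$, substitute $x=\sin(u/2)/\sin((\theta-u)/2)$. The arcs $I_2$ and $I_4$ become the positive and negative half-lines. Up to a common factor depending on $\theta$, the $M_{il}$ become the integrals of $|x-x'|^{2k}\,m_\theta(\dd x)\,m_\theta(\dd x')$ over the corresponding quadrants, where
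\[m_\theta(\dd x)=|x|^{-2k}\big(x^2+2x\cos(\theta/2)+1\big)^{k-1}\dd x.\]
We draw three consequences.

First, the $\theta$-derivative of this density has the sign of $x$. So $M_{22}/M_{44}$ has positive derivative, and $\gamma'$ never vanishes.

Second, $m_\pi$ is even and $|x-x'|<x+x'$ for $x,x'>0$. So $M_{22}+M_{44}<2M_{24}$ at $\theta=\pi$.

Third, as $\theta\to0$, the mass of $m_\theta$ on the negative half-line tends to infinity and concentrates at $-1$. Elsewhere the density converges to $|x|^{-2k}|1+x|^{2k-2}$. By dominated convergence for $M_{24}$ and Fatou's lemma for $M_{44}$,
\[\liminf_{\theta\to0}\frac{M_{44}}{M_{24}}\ge\frac{2\int_0^\infty x^{-2k}|1-x|^{4k-2}\,\dd x}{\int_0^\infty x^{-2k}(1+x)^{4k-2}\,\dd x}\ge2.\]
The same holds for $M_{22}/M_{24}$ as $\theta\to2\pi$. Together with the second fact, this shows that for $z$ near $(1,1)$ the infimum defining $\ell(z)$ is attained in $(0,2\pi)$.

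\emph{Step 3: Conclusion.} If $Q$ is a polyhedron, it is closed, so $Q=\{\ell\ge1\}$ by Step~1. Then $\ell$ is piecewise linear near $(1,1)$. Choose an open set of such $z$ on which $\ell(z)=z\cdot\gamma^*$, and let $\theta^*$ be a minimizer for one of its points $z^*$. The linear function $z\cdot(\gamma(\theta^*)-\gamma^*)$ is nonnegative on this set and vanishes at $z^*$. So $\gamma(\theta^*)=\gamma^*$, and $\theta^*$ minimizes $z\cdot\gamma$ for an open set of $z$. This forces $\gamma'(\theta^*)=0$, contradicting Step~2.
\end{proof}

\appendix
\section{Coulomb gas integrals}\label{app}
Throughout, $0<k<1/2$ and $n=2m$.

\begin{lem}\label{lem:CG}
The function $J_n^\lambda$ solves \eqref{red} and is rotation invariant. For $n=4$ and $\lambda=0$, the same is true of $J_{24}$ and of each $N_i$.
\end{lem}
\begin{proof}
Fix $j$ and write $x_{bl}=\cot((\theta_l-u_b)/2)$ and $x_b=x_{bj}$. Using \eqref{cot}, we compute
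\begin{align*}
\frac{P_j\Phi_s}{\Phi_s}&=\Big(s-a\sum_bx_b\Big)^2+\frac a2\sum_b(1+x_b^2)+a^2\sum_b\sum_{l\ne j}(1+x_bx_{bl}),\\
\sum_b\frac{\partial_{u_b}(x_b\Phi_s)}{\Phi_s}&=\sum_b\Big(\frac{1+x_b^2}2-2sx_b+a\sum_lx_bx_{bl}\Big)+2a\sum_{b<b'}(1+x_bx_{b'}).
\end{align*}
Subtracting $a$ times the second line from the first leaves $s^2+a^2m^2=E_n$. Hence
\[(P_j-E_n)\Phi_s=a\sum_b\partial_{u_b}(x_b\Phi_s).\]
Integrate over disjoint contours with endpoints among the $\theta_l$, regarding $k=2a$ as a complex variable. For $\operatorname{Re}k<-2$ there are no boundary terms, so the integral solves \eqref{red}. This extends to $\operatorname{Re}k<1$ by analytic continuation. Rotation invariance is clear. This covers $J_n^\lambda$ and $J_{24}$.

For $N_i$, take $u\in I_i$, and let $u'$ run from $\theta_{i-1}$ to $\theta_{i+2}$ through the upper half-plane, continuing $\Phi_0$ analytically from $I_{i-1}$. Now press this contour onto the real line. As $u'$ passes $\theta_i$, $u$ and $\theta_{i+1}$, the phase becomes $e^{i\pi k}$, $e^{-i\pi k}$ and $1$ in turn. By the symmetry of $\Phi_0$, the integral equals $N_i$.
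\end{proof}

\begin{lem}\label{lem:bdry}
The following hold locally uniformly in $\lambda=\kappa^2s^2\in\mathbb C$.
\begin{enumerate}
\item $J_n^\lambda$ tends to $0$ at each open wall $j$ with $j$ odd.
\item At the wall $j=2$, the function $J_2^\lambda$ tends to
\[D(\lambda)=\frac{2^{1+2k}\pi\,\Gamma(1-2k)}{\Gamma(1-k+2is)\,\Gamma(1-k-2is)}.\]
The zeros of $D$ lie in $(-\infty,\lambda_0]$, and $D>0$ on $(\lambda_0,\infty)$.
\item If $n\ge4$ and $j$ is even, then $\C_jJ_n^\lambda=kB(1-k,2k)\,J_{n-2}^\lambda$, up to a cyclic relabeling. Here $B$ is the Beta function.
\end{enumerate}
\end{lem}
\begin{proof}
At an odd wall, the integral over the shrinking interval is $O(r^{1-2k})$. The limit in Part~2 is the classical integral $\int_0^{2\pi}\sin(u/2)^{-2k}\cosh(2s(\pi-u))\,\dd u$. Its zeros are at $\lambda=-\kappa^2(1-k+N)^2/4$ for integers $N\ge0$, and the largest is $\lambda_0$.

For Part~3 we may take $j=2$, because $J_n^\lambda$ is invariant under $\tau^2$. Put $t=\theta_2-u_1$ and $t'=u_2-\theta_3$. Near $t=0$ or $t'=0$, the integrand is a smooth factor times
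\[K_r=\big(t(t+r)\,t'(t'+r)\big)^{-k}(t+t'+r)^{2k}.\]
Map the intervals of integration affinely onto fixed ones and differentiate in $r$. Everything contributes $O(1)$, except possibly
\[-\partial_rK_r=kK_r\Big(\frac1{t+r}+\frac1{t'+r}-\frac2{t+t'+r}\Big).\]
The last term also contributes $O(1)$, since $(tt')^{-2k}(t+t')^{2k-1}$ is locally integrable.

In the first term, the measure $kr^{2k}t^{-k}(t+r)^{-k-1}\dd t$ converges to $kB(1-k,2k)\delta_0$. So we may set $u_1=y$, by dominated convergence. The factors joining $u_1$ to the other $u_b$ then cancel those joining these $u_b$ to $\theta_2$ and $\theta_3$. What remains is $U$ times the integrand of $J_{n-2}^\lambda(\theta_1,\theta_4,\dots,\theta_n)$, with its first variable restricted to $(y,\theta_4)$. The second term gives the same integrand on $(\theta_1,y)$. Adding the two proves the claim.
\end{proof}

\begin{thebibliography}{99}
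\small
\bibitem{BBK} M. Bauer, D. Bernard and K. Kyt\"ol\"a. Multiple Schramm--Loewner evolutions and statistical mechanics martingales. \emph{J. Stat. Phys.} 120, 2005.
\bibitem{Car} J. Cardy. Calogero--Sutherland model and bulk-boundary correlations in conformal field theory. \emph{Phys. Lett. B} 582, 2004.
\bibitem{CL} E. C\'epa and D. L\'epingle. Brownian particles with electrostatic repulsion on the circle: Dyson's model for unitary random matrices revisited. \emph{ESAIM Probab. Stat.} 5, 2001.
\bibitem{CHW} M. Chen, C. Huang and H. Wu. Classification of commutation relation for multi-chordal SLE. arXiv:2610.04362.
\bibitem{Dub06} J. Dub\'edat. Euler integrals for commuting SLEs. \emph{J. Stat. Phys.} 123, 2006.
\bibitem{Dub07} J. Dub\'edat. Commutation relations for Schramm--Loewner evolutions. \emph{Comm. Pure Appl. Math.} 60, 2007.
\bibitem{Dun} C. F. Dunkl. Differential-difference operators associated to reflection groups. \emph{Trans. Amer. Math. Soc.} 311, 1989.
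\bibitem{FLPW} Y. Feng, M. Liu, E. Peltola and H. Wu. Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions. arXiv:2406.06522.
\bibitem{FW} Y. Feng and H. Wu. Radial BPZ equations and partition functions of FK-Ising interfaces conditional on one-arm event. arXiv:2411.16051.
\bibitem{FK} S. M. Flores and P. Kleban. A solution space for a system of null-state partial differential equations, Parts 1--4. \emph{Comm. Math. Phys.} 333, 2015.
\bibitem{HL} V. O. Healey and G. F. Lawler. $N$-sided radial Schramm--Loewner evolution. \emph{Probab. Theory Related Fields} 181, 2021.
\bibitem{Hec} G. J. Heckman. An elementary approach to the hypergeometric shift operators of Opdam. \emph{Invent. Math.} 103, 1991.
\bibitem{HPW} C. Huang, E. Peltola and H. Wu. Multiradial SLE with spiral: resampling property and boundary perturbation. arXiv:2509.22045.
\bibitem{HW} C. Huang and H. Wu. Classification of commutation relation for multi-radial SLE. arXiv:2609.19739.
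\bibitem{KWW} E. Krusell, Y. Wang and H. Wu. Commutation relations for two-sided radial SLE. arXiv:2405.07082.
\bibitem{KP} K. Kyt\"ol\"a and E. Peltola. Pure partition functions of multiple SLEs. \emph{Comm. Math. Phys.} 346, 2016.
\bibitem{Mat} A. Matsuo. Integrable connections related to zonal spherical functions. \emph{Invent. Math.} 110, 1992.
\bibitem{PW} E. Peltola and H. Wu. Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF. \emph{Comm. Math. Phys.} 366, 2019.
\bibitem{Sch} O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118, 2000.
\bibitem{Zha1} J. Zhang. Multiple radial SLE($\kappa$) and quantum Calogero--Sutherland system. arXiv:2505.14762.
\bibitem{Zha2} J. Zhang. Asymptotic of Coulomb gas integral, Temperley--Lieb type algebras and pure partition functions. arXiv:2506.01306.
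\end{thebibliography}
\end{document}
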